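# The irreducibility of the moduli space of stable vector bundles on an orbifold surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a complex projective orbifold surface with arbitrary stabilizers, the stable bundles of a given differentiable type form an irreducible family once enough instantons have been added. If the stacky points are isolated, the result extends to twisted torsion free sheaves. This settles, over $\mathbb C$, a problem left open by Lieblich. The proof rests on a theorem about smooth surfaces: the stable sheaves with prescribed restriction to a curve, reduced or not, form an irreducible family for large $c_2$.

## Introduction

On a smooth projective surface, the moduli space of stable sheaves of given rank and determinant is irreducible for large $c_2$. This is the theorem of Gieseker and Li [GL] and O'Grady [O], which Lieblich [L1], [L2] extended to twisted sheaves. Less is known when the surface has a stack structure. Balaji, Dey and Parthasarathi [BDP] obtain non-emptiness and components with smooth points for parabolic bundles of rank 2. Lieblich [L2] treats $\mu_N$-gerbes over surfaces with isolated stacky points of type $A_{N-1}$. For totally regular sheaves he finds an integral connected component for suitable, arbitrarily large discriminants, and he leaves open whether the whole moduli stack becomes irreducible.

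I prove asymptotic irreducibility for vector bundles of any rank $r\ge2$ on every projective orbifold surface (theorem (5.1)). The stabilizers may be non-abelian, need not lie in $SL_2$, and may occur along curves. In particular the theorem covers equivariant bundles for any faithful action of a finite group on a smooth projective surface. For isolated stacky points I also treat twisted torsion free sheaves with any isotropy representations (theorem (5.2)). Lieblich's problem is the case of $A_{N-1}$ points and regular representations.

The difficulty is that a bundle may degenerate at the stacky locus, where the usual induction on $c_2$ breaks down. I therefore fix the bundle on a thick curve containing that locus and pass to a resolution of the coarse space. What is then needed is the irreducibility of spaces of framed sheaves, for an arbitrary curve and an arbitrary framing (theorem (3.4)).

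Section 1 and part (a) of theorem (2.2) follow O'Grady's method; see also [HL, ch. 9] and [L2]. I include proofs, since I need a twisted version and the weak form used here is short. None of the bounds is made effective.

## §1 The boundary of a large family

Let $S$ be a smooth projective complex surface with canonical divisor $K$, and let $\mathcal S\to S$ be a $\mu_N$-gerbe. A *sheaf* is a coherent sheaf of weight one on $\mathcal S$, so $N=1$ is the untwisted case. The $\mathcal Hom$ of two sheaves is an ordinary sheaf on $S$. A subscript $0$ denotes the traceless part.

Fix $r\geq2$ and a line bundle $L$ of weight $r$. Put $\Delta=2rc_2-(r-1)c_1^2$, so that $\chi(E,E)=r^2\chi(\mathcal O_S)-\Delta(E)$. Let $\mathcal T_\Delta$ be the stack of torsion free sheaves of rank $r$ and discriminant $\Delta$, with an isomorphism $\det E\cong L$.

Fix a very ample class $H$ and a nef and big class $P$, and put $H_t=(1-t)P+tH$ for $0\le t\le1$. Stability refers to $H$ unless stated otherwise. Let $M_\Delta$ be the projective moduli space of Gieseker semistable sheaves in $\mathcal T_\Delta$ [Y].

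The dimension of a family is that of its image in $\mathcal T_\Delta$. For semistable sheaves it differs from the dimension in $M_\Delta$ by at most $r^2$. The *defect* of an irreducible family $W$ is $\Delta-\dim W$. *Bounded* means bounded independently of $\Delta$ and of the sheaves considered.

I use the following standard facts [HL], [L1].

* **(F1)** For an ample class, $\mu$-semistable sheaves have $\Delta\ge0$, and $\mu_{\max}(\mathcal Hom(A,B))\le\mu_{\max}(B)-\mu_{\min}(A)$. The twisted case follows by pulling back to a finite cover.
* **(F2)** The quotients of length $l$ of a vector bundle of rank $r$ form an irreducible scheme of dimension $(r+1)l$ [HL, 6.A.1]. Their kernels have discriminant larger by $2rl$.
* **(F3)** In a flat family of torsion free sheaves over $T$, the locus in $T\times S$ where the sheaf is *singular* (not locally free) is finite over $T$. All its components have codimension at most $r+1$.
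* **(F4)** The versal deformation space of $E$ with fixed determinant is cut out by at most $\operatorname{ext}^2(E,E)_0$ equations in a smooth space of dimension $\operatorname{ext}^1(E,E)_0$.

**Lemma (1.1).** *Let $A,B$ be torsion free of rank at most $r$, let $J\in\operatorname{Pic}S$, and let $t\in(0,1]$ be rational. Then $\hom(A,B\otimes J)$ is bounded in terms of $J$ and an upper bound for $\mu_{\max}(B)-\mu_{\min}(A)$ with respect to $H_t$, uniformly in $t$.*

*Proof.* Let $G\subset\mathcal Hom(A,B\otimes J)$ be generated by the global sections. Then $c_1(G)$ is nef, and by (F1) its $H_t$-degree is bounded. The classes $H_t$ form a compact subset of the open positive cone, so $c_1(G)\cdot H$ is bounded. Quotients of $G$ have non-negative degree, so $\mu_{\max}(G)$ is bounded for $H$. Now apply the Le Potier–Simpson estimate [HL, 3.3.1]. ∎

Put
$$s_E(t)=\sup\{\mu_{H_t}(E')-\mu_{H_t}(E)\mid E'\subset E,\ 0<\operatorname{rk}E'<r\}.$$
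This is a finite supremum of affine functions on $[0,1]$, hence continuous. By the lemma,
$$\min_t s_E(t)\le e\quad\Longrightarrow\quad \hom(E,E\otimes J)\text{ is bounded in terms of }e\text{ and }J.\tag1$$
In particular there is a constant $c_*$ with $\operatorname{ext}^1(E,E)_0\le\Delta+c_*$ for all semistable $E$. So defects in $M_\Delta$ are bounded below.

**Proposition (1.2).** *For each $e\ge0$ there is an $\varepsilon>0$ such that the sheaves with $|s_E(t)|\le e$ for some $t$ lie in countably many families of dimension at most $(1-\varepsilon)\Delta+\mathrm{const}$.*

*Consequently, let $W$ have defect at most $c$, and suppose its members satisfy $\min s_E\le e$. If $\Delta$ is large in terms of $c$ and $e$, the very general member of $W$ has $s_E<-e$ on all of $[0,1]$.*

*Proof.* Replacing $e$ by $e+1$, we may take $t$ rational and positive. There is an exact sequence $0\to E'\to E\to E''\to0$ of torsion free sheaves, of ranks $r',r''>0$, such that all Harder–Narasimhan slopes of $E'$ and $E''$ for $H_t$ are within a bounded distance of $\mu_{H_t}(E)$.

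The deformation complex of this sequence has graded pieces $R\mathrm{Hom}(E',E')$, $R\mathrm{Hom}(E'',E'')$ and $R\mathrm{Hom}(E'',E')$. Their second cohomology is bounded, by (1.1) and Serre duality. Such sequences therefore depend on at most $\Delta+\chi(E',E'')+\mathrm{const}$ parameters. With $\xi=c_1(E'')/r''-c_1(E')/r'$ we have
$$\chi(E',E'')=r'r''\Big(\frac{\xi^2-\xi K}2+\chi(\mathcal O_S)\Big)-\frac{r''}{2r'}\Delta'-\frac{r'}{2r''}\Delta'',\qquad \frac\Delta r=\frac{\Delta'}{r'}+\frac{\Delta''}{r''}-\frac{r'r''}r\xi^2 .$$
Since $\xi\cdot H_t$ is bounded, the Hodge index theorem gives $\xi^2\le\mathrm{const}-a\|\xi\|^2$, for a fixed norm and an $a>0$ independent of $t$. The second identity, applied along the Harder–Narasimhan filtrations, and (F1) show that $\Delta'$ and $\Delta''$ are bounded below. Comparing the two identities gives $\chi(E',E'')\le-\varepsilon\Delta+\mathrm{const}$.

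The last assertion follows from the continuity of $s_E$. ∎

**Theorem (1.3).** *If $\Delta$ is large in terms of $c$, every closed irreducible $W\subset M_\Delta$ of defect at most $c$ contains a singular $\mu$-stable sheaf.*

*Proof.* Choose a smooth curve $C\in|kH|$ of genus $g\geq2$ with
$$C^2+1-g>|c|+|c_*|+r^2,$$
and put $e=C\cdot H$. By Tsen's theorem, twisted sheaves on $C$ may be treated as ordinary ones.

By (1.2), a general linear section of $W$ contains a complete variety $W'$ of dimension greater than $r^2g$ all of whose members have $s_E(1)<-e$. We may assume that they are all locally free.

**Step 1.** *Some $E\in W'$ has non-stable restriction to $C$.*

Otherwise restriction maps $W'$ to a moduli space of smaller dimension and contracts a curve. We get a non-constant family $E_t$ over a smooth complete curve $T$. After twisting by a line bundle on $T$, its restriction to $C\times T$ is the constant family $E_{t_0}|_C$.

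Extend this isomorphism with the constant family from $jC\times T$ to $(j+1)C\times T$, by induction on $j$. As $H^0(C,\mathcal End\,E_{t_0}(-jC))=0$, the extensions are unique, and the obstruction lies in
$$H^1(C,\mathcal End\,E_{t_0}(-jC))\otimes H^0(\mathcal O_T).$$
It vanishes at $t_0$, so it is zero. Thus $E_t|_{jC}\cong E_{t_0}|_{jC}$ for all $j$. For large $j$ this isomorphism lifts to $S$, so $E_t\cong E_{t_0}$, a contradiction.

**Step 2.** *A family of modifications of $E$.*

Take a sequence of bundles $0\to A\to E|_C\to Q\to0$ with $\mu(A)\ge\mu(Q)$, and put $G=\ker(E\to Q)$. There is an exact sequence
$$0\to Q(-C)\to G|_C\to A\to0 .$$
Let $Y$ be the Quot scheme of quotients $A_y$ of $G|_C$ with the rank and degree of $A$. Its dimension at $A$ is at least $\chi(Q(-C),A)\ge C^2+1-g$.

Put $E_y=\ker(G\to A_y)(C)$. These sheaves have the invariants of $E$, and $y=A$ gives $E$ itself. They are $\mu$-stable, because $E_y\subset E(C)$ and $s_E(1)<-e$. So we have a morphism $Y\to M_\Delta$.

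**Step 3.** *The family meets $W$ in a singular sheaf.*

As in [N, lemma (1.3)], embed $M_\Delta$ near $E$ in a smooth space of dimension at most $\Delta+c_*$ and intersect there. The preimage of $W$ in $Y$ then has a component $Y'$ of dimension greater than $r^2$.

Suppose $A_y$ is locally free for all $y\in Y'$. Evaluation at a point $x\in C$ maps $Y'$ to a Grassmannian of $G_x$, so it contracts a complete curve $T$. By the rigidity lemma, the map from $T\times C$ to the Grassmann bundle of $G|_C$ contracts every $T\times\{x'\}$. Then the quotient $A_y$ is constant along $T$, which is absurd. So some $A_y$ has torsion, and $E_y$ is singular. ∎

## §2 The goodness of a large family

Fix a non-zero effective divisor $D$ on $S$. It may be reducible and non-reduced.

**Definition (2.1).** Put $h(E)=\hom(E,E(K+D))_0=\operatorname{ext}^2(E,E(-D))_0$. Call $E$ *good* if $h(E^{**})=0$.

The function $h$ is upper semicontinuous and $h(E)\le h(E^{**})$. So a good sheaf has $\operatorname{Ext}^2(E,E(-D))_0=\operatorname{Ext}^2(E,E)_0=0$.

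Goodness is an open condition. Indeed, it is constructible. Over a discrete valuation ring, a non-zero traceless map on the generic fibre can be scaled so that it specializes to a non-zero map on the locally free locus of the special fibre.

**Theorem (2.2).** *Let $\Delta$ be large in terms of $c$ and $D$, and let $W\subset M_\Delta$ be closed and irreducible of defect at most $c$. Then*

*(a) the general member of $W$ is $\mu$-stable and good;*

*(b) $W$ contains a good $\mu$-stable sheaf which is singular at a point outside $D$.*

*Proof.* Put $W_0=W$. Given $W_i$, of defect $c_i\le c$, theorem (1.3) and (F3) give an irreducible family of singular $\mu$-stable sheaves of codimension at most $r-1$ in $W_i$. Let $l$ be the length of $E^{**}/E$ for its general member. Let $W_{i+1}$ be the closure of the family of these double duals, and let $\varphi$ be the dimension of the general fibre of $E\mapsto E^{**}$. Then
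$$c_{i+1}\le c_i-(r-1)(l-1)-\big((r+1)l-\varphi\big).$$
Both subtracted terms are non-negative by (F2). Since defects are bounded below, $l$ is bounded. So for large $\Delta$ we can repeat the construction any prescribed number of times.

Either $c_{i+1}<c_i$, or $l=1$ and $\varphi=r+1$. Call the step *full* in the second case. Then $W_i$ contains all subsheaves of colength one of a general $G\in W_{i+1}$. Only boundedly many steps fail to be full.

(a) Let $h_i$ be the generic value of $h$ on $W_i$. By semicontinuity $h_i\le h_{i+1}$. A non-zero traceless map $G\to G(K+D)$ does not preserve a general hyperplane in a general fibre of $G$. So $h_i<h_{i+1}$ at a full step, unless $h_{i+1}=0$. The $h_i$ are bounded by (1), hence $h_0=0$.

By (F2), the double duals of the general members of $W$ also form a family of defect at most $c$, and their colength is bounded. Applying the result to that family gives (a).

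(b) At the first full step, $W_i$ contains a $\mu$-stable sheaf singular at a point $x\notin D$. This property passes from $W_{j+1}$ to $W_j$. Indeed, write a sheaf $G\in W_{j+1}$ with this property as a limit of double duals $E_\eta^{**}$ with $E_\eta\in W_j$. By properness of the Quot scheme, $E_\eta$ specializes to a subsheaf $E\subset G$ of finite colength. It is $\mu$-stable, lies in $W_j$, and is singular at $x$.

So $W$ contains such a sheaf. By (F3), it contains an irreducible family, of codimension at most $r-1$, of sheaves singular outside $D$. Apply (a) to the closure of that family. ∎

## §3 The irreducibility of the space of framed sheaves

Let $\mathcal C$ be the stack of sheaves on $D$ which have a locally free resolution of length one and are locally free of rank $r$ at the generic points, together with an isomorphism of the determinant with $L|_D$. These sheaves have $\operatorname{Ext}^2_D=0$, so $\mathcal C$ is smooth.

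Restriction defines a morphism $\rho:\mathcal T_\Delta\to\mathcal C$. The cokernel of its differential embeds in $\operatorname{Ext}^2(E,E(-D))_0$. Hence $\rho$ is smooth at good sheaves (compare [W, lemma 4]), of relative dimension
$$d(\Delta)=-\chi(E,E(-D))_0=\Delta+\mathrm{const}.$$
By (F4), every component of every fibre of $\rho$ has dimension at least $d(\Delta)$.

Fix a vector bundle $F\in\mathcal C$. The points of the fibre over $F$ are the *framed sheaves*: sheaves $E$ with an isomorphism $E|_D\cong F$ compatible with determinants. They are locally free along $D$. Let $\mathcal N_\Delta$ be the stack of $\mu$-semistable framed sheaves, and let $\mathcal N^\circ_\Delta$ be the smooth open substack of good $\mu$-stable ones.

Forgetting the framing lowers dimensions by at most $\dim\operatorname{Aut}F$. So the components of $\mathcal N_\Delta$ have bounded defect. By (1.2) and (2.2), $\mathcal N_\Delta^\circ$ is dense in $\mathcal N_\Delta$ for large $\Delta$.

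**Lemma (3.1).** *In any fibre of $\rho$, the good sheaves for which $E^{**}/E$ has length $l$ outside $D$ form a set of dimension at most $d(\Delta)-(r-1)l$.*

*Proof.* Replace $E$ by its double dual outside $D$. The new sheaf is good and has the same restriction to $D$, so it depends on $d(\Delta)-2rl$ parameters. Now use (F2). ∎

In particular, the general point of each component of $\mathcal N^\circ_\Delta$ is locally free. Taking the kernel of a surjection onto a skyscraper sheaf of length one, at a non-singular point outside $D$, defines a map
$$\tau:\pi_0(\mathcal N^\circ_\Delta)\to\pi_0(\mathcal N^\circ_{\Delta+2r}).$$

**Proposition (3.2).** *For large $\Delta$, every component $Z$ of $\mathcal N_\Delta^\circ$ is in the image of $\tau$.*

*Proof.* By (2.2)(b), the closure of the image of $Z$ in $M_\Delta$ contains a good $\mu$-stable sheaf $E_0$ singular at some $x\notin D$. It may also be singular on $D$, and it need not be framed.

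Choose a smooth connected pointed curve $(T,0)$ and a family $E_T$ of good $\mu$-stable sheaves with special fibre $E_0$, whose restriction to $T\setminus0$ comes from a morphism $T\setminus 0\to Z$. Restriction to $D$ gives a map $T\to\mathcal C$. Form its fibre product with the stack of good $\mu$-stable sheaves over $\mathcal C$. Let $\mathcal Y$ be the connected component containing the section $E_T$.

The stack $\mathcal Y$ is smooth over $T$ of relative dimension $d(\Delta)$, hence irreducible. Its part over $T\setminus 0$ maps to $\mathcal N_\Delta^\circ$, and therefore to $Z$.

By (F3) at $(E_0,x)$, the sheaves in $\mathcal Y$ that are singular outside $D$ form a set of dimension at least $d(\Delta)+1-(r-1)$. By (3.1), this set does not lie in the fibre over $0$. Hence $Z$ contains a singular sheaf.

By (F3) again, the singular sheaves have codimension at most $r-1$ in $Z$. By (3.1), one of them has colength one in its double dual. That double dual lies in $\mathcal N^\circ_{\Delta-2r}$. ∎

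The next lemma uses kernels of maps to line bundles on curves, a device familiar from the theory of twisted sheaves (compare [L1]).

**Lemma (3.3).** *Suppose that there is a vector bundle $V$ of rank $r$ on $\mathcal S$. Then framed sheaves exist.*

*Let $G_1,G_2$ be framed bundles with the same discriminant. For large $l$ there are subsheaves $G_i'\subset G_i$ of colength $l$, equal to $G_i$ near $D$, which lie in the closure of one irreducible family of framed sheaves.*

*Proof.* Twist $V$ by a large multiple of $H$. A general map $a:F\to V|_D$ degenerates only at smooth points of $D_{\rm red}$, and there $\det a$ has simple zeros on $D_{\rm red}$. Its cokernel $Q_\Sigma$ is invertible on the finite scheme $\Sigma=\{\det a=0\}$. Consider the following data:

* a section $\beta$ of $L^{-1}\otimes\det V$ extending $\det a$, with smooth (and so connected) zero curve $B$;
* a twisted line bundle $Q$ on $B$ of given degree, with an isomorphism $Q|_\Sigma\cong Q_\Sigma$;
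* a map $q:V|_B\to Q$ extending the projection $V|_\Sigma\to Q_\Sigma$.

The section $\beta$ varies in a dense open subset of an affine space. The second datum varies in a torsor under a generalized Jacobian. If the degree is large, $q$ varies in an affine space of constant dimension. So these data form an irreducible family.

The general $q$ is surjective, because $r\ge2$. The kernel of $V\to Q$ is then a bundle, framed by $a$, with determinant identified with $L$ by $\beta$. This proves existence.

As $V$ is very positive, $a$ extends to maps $G_i\to V$. By Bertini's theorem, a general extension has as cokernel a line bundle $Q_i$ on a smooth curve $B_i$. The degrees of $Q_1$ and $Q_2$ are equal. Choose effective divisors $\Sigma_i\subset B_i\setminus D$ of degree $l$.

The composite $V\to Q_i\subset Q_i(\Sigma_i)$ is a point of our irreducible family. Approach it by a curve of surjective maps. The flat limit of the kernels is a subsheaf of $G_i$ of colength $l$, equal to $G_i$ outside $\Sigma_i$. ∎

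**Theorem (3.4).** *For large $\Delta$, the stack $\mathcal N_\Delta$ is empty or irreducible. If $E$ is any framed sheaf, $\mathcal N_{\Delta(E)+2rn}$ is non-empty for all large $n$.*

*Proof.* Take $\Delta_0$ so large that (3.2) applies from $\Delta_0$ on. The set $\pi_0(\mathcal N^\circ_{\Delta_0})$ is finite, and all iterates $\tau^l$ are surjective on it.

Take bundles $G_1,G_2\in\mathcal N^\circ_{\Delta_0}$. The sheaves $G_i'$ of (3.3) are good and $\mu$-stable. By (F2), $G_i'$ lies in the component $\tau^l[G_i]$. Since $\mathcal N^\circ$ is smooth and open among framed sheaves, (3.3) gives $\tau^l[G_1]=\tau^l[G_2]$. So for large $l$ there is at most one component. Apply this to each residue class of $\Delta_0$ modulo $2r$.

For the last assertion, take a subsheaf of $E$ of colength $n$ which equals $E$ near $D$. It lies on a component of bounded defect of the stack of all framed sheaves. The value of $s(1)$ on the general member of that component is at most $s_E(1)$. By (1.2), the general member is $\mu$-stable for large $n$. ∎

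For $N=1$, this and (3.3) show that every $F$ gives a non-empty irreducible space for all large $c_2$.

## §4 The passage from an orbifold to a resolution

An *orbifold surface* is a connected, smooth, proper Deligne–Mumford stack of dimension 2, with trivial generic stabilizer and projective coarse space $X$. Let $\mathcal X$ be a $\mu_N$-gerbe over such a surface, with projection $\pi:\mathcal X\to X$. Sheaves again have weight one, and slopes are taken for an ample class $H_X$ on $X$. I assume:

$(*)$ *There are a resolution $\sigma:S\to X$ and a $\mu_N$-gerbe $\mathcal S\to S$ isomorphic to $\mathcal X$ over a dense open subset of $X$.*

This is automatic for $N=1$. It also holds if the orbifold has only isolated stacky points. In that case the exceptional set is a union of trees of rational curves, so $H^3$ of $S$ with supports in it and coefficients in $\mu_N$ vanishes. Hence the class of the gerbe extends from the smooth locus of $X$ to $S$.

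Choose an ample effective Cartier divisor $D_X$, with local equation $f$, such that over $U=X\setminus D_X$ both $\sigma$ and the identification in $(*)$ are isomorphisms. Put $\mathcal D=\pi^*D_X$, $D=\sigma^*D_X$ and $P=\sigma^*H_X$.

Fix a vector bundle $\mathcal V$ of rank $r\ge2$ on $\mathcal X$, with determinant $\mathcal L$. Let $\mathcal V_n$ be the $C^\infty$ bundle obtained by *adding $n$ instantons*: reglue $\mathcal V$ over a ball in $U$ by $n\in\pi_3(SL_r)$, with the sign that raises $c_2$.

Since $SL_r(\mathbb C)$ is 2-connected and $\pi_3(SL_r(\mathbb C))=\mathbb Z$, obstruction theory gives the following.

$(**)$ *Two bundles with determinant $\mathcal L$ which are isomorphic over $\mathcal D$, compatibly with determinants, differ differentiably by instantons. If the stacky points are isolated, it suffices that the isotropy representations agree.*

Let $\mathcal M_n$ be the stack of $\mu$-semistable bundles $\mathcal E$ with an isomorphism $\det\mathcal E\cong\mathcal L$ which is induced by some $C^\infty$ isomorphism $\mathcal E\cong\mathcal V_n$. It is open in the stack of bundles with determinant $\mathcal L$. By Riemann–Roch [T], its expected dimension $-\chi(\mathcal End_0\mathcal E)$ is $2rn+\mathrm{const}$.

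Let $\tilde{\mathcal X}$ be the normalization of $\mathcal X\times_X\mathcal S$ in $\mathcal X|_U$, with projections $p$ to $\mathcal X$ and $q$ to $\mathcal S$. The map $q$ is proper and quasi-finite. It is flat, because $\tilde{\mathcal X}$ is Cohen–Macaulay, and $q_*$ is exact. So
$$\Phi(\mathcal E)=q_*p^*\mathcal E$$
is a vector bundle on $\mathcal S$ which agrees with $\mathcal E$ over $U$. The functor $\Phi$ is local on $X$, works in families, and commutes with restriction to the multiples of $D_X$.

**Lemma (4.1).** *There are constants $b$ and $e_0$ such that the following holds for every bundle $\mathcal E$ with determinant $\mathcal L$, where $E=\Phi(\mathcal E)$.*

*(a) The line bundle $\det E$ lies in a fixed finite set.*

*(b) $\pi_*\mathcal End\,\mathcal E\subset\sigma_*\mathcal End\,E\subset f^{-b}\pi_*\mathcal End\,\mathcal E$.*

*(c) If $\mathcal E$ is $\mu$-semistable, then $s_E(0)\le e_0$. If $s_E(0)<-e_0$, then $\mathcal E$ is $\mu$-stable.*

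*(d) If $\mathcal E$ is differentiably isomorphic to $\mathcal V_n$, then $\Delta(E)=\Delta(\Phi\mathcal V)+2rn$.*

*Proof.* Étale locally on $\mathcal S$ we have $\tilde{\mathcal X}=[\operatorname{Spec}R/\Gamma]$, with $\Gamma$ acting freely where $f\ne0$. So there are $x_i,y_i\in R$ with $\sum_i x_i\gamma(y_i)=f^b\delta_{\gamma,1}$ for all $\gamma\in\Gamma$. For an element $v$ of any equivariant module this gives
$$f^bv=\sum_ix_i\sum_\gamma\gamma(y_iv).$$
Finitely many charts suffice. Hence there is a single $b$ with
$$f^b\,p^*\mathcal E\subset q^*E\subset p^*\mathcal E$$
for all $\mathcal E$.

Taking determinants gives (a). Together with $p_*\mathcal O=\mathcal O$, the inclusions give (b). Saturated subsheaves of $\mathcal E$ and of $E$ correspond through their restrictions to $U$, and the inclusions bound the difference of their degrees. This gives (c).

For any vector bundle $V$ on $\mathcal S$,
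$$\chi(V,E)=\chi(\mathcal X,Rp_*q^*V^\vee\otimes\mathcal E).$$
By Riemann–Roch the right side is a topological invariant of $\mathcal E$, and it drops by $\operatorname{rk}V$ for each instanton. Twisting $V$ by line bundles determines the numerical Chern character of $E$, which gives (d). ∎

Since $U$ is affine, every line bundle $J$ of weight zero on $\mathcal X$ embeds in some $\mathcal O(k\mathcal D)$. So (b), (c), (1) and Serre duality show that
$$h^0(\mathcal End\,\mathcal E\otimes J)\ \text{ and }\ h^2(\mathcal End\,\mathcal E\otimes J)\ \text{ are bounded for }\mu\text{-semistable }\mathcal E.\tag2$$

**Proposition (4.2).** *Given $c$ and $m\geq 0$, the following holds for large $n$. If $W\subset\mathcal M_n$ is irreducible of dimension at least $2rn-c$, then its general member $\mathcal E$ is $\mu$-stable, $\Phi(\mathcal E)$ is $\mu$-stable for $H$, and $H^2(\mathcal End_0\mathcal E(-m\mathcal D))=0$.*

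*Proof.* By (2), the tangent space $\Theta$ to $W_{\rm red}$ at a general point $\mathcal E$ has bounded codimension in $H^1(\mathcal End_0\mathcal E)$.

**Step 1.** *The restriction of $\mathcal E$ to $\mathcal D$ has bounded instability.*

Let $I$ be the normalization of a component $\mathcal D_1$ of $\mathcal D_{\rm red}$. Its generic stabilizer is a central extension of a cyclic group, so it is abelian. The characters of this group form a finite étale cover of the underlying orbifold curve. The bundle $\mathcal E|_I$ splits into one summand for each component of the cover. The ranks and degrees of the summands are topological invariants, independent of $n$.

Let $A$ be a step of the Harder–Narasimhan filtration of one summand, with quotient $B$ in that summand. The map
$$H^1(\mathcal X,\mathcal End_0\mathcal E)\to H^1(\mathcal D_1,\mathcal End_0\mathcal E)\to H^1(I,\mathcal End_0\mathcal E)\to H^1(I,\mathcal Hom(A,B))$$
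has bounded cokernel: the first arrow by (2), while the other two are onto. It kills $\Theta$, because the filtration varies in a family over a dense open subset of $W_{\rm red}$. Hence $h^1(\mathcal Hom(A,B))$ is bounded.

By Riemann–Roch on the corresponding component of the cover, $\mu(A)-\mu(B)$ is bounded. So all Harder–Narasimhan slopes of $\mathcal E|_I$ are bounded.

**Step 2.** *The family $\Phi(W)$ has bounded defect.*

The sheaf $\mathcal O_{b\mathcal D}$ is filtered by line bundles on the components of $\mathcal D_{\rm red}$. So step 1 bounds $h^0(\mathcal End\,\mathcal E(b\mathcal D)|_{b\mathcal D})$. The differential of $\Phi$ is the composite
$$H^1(X,\pi_*\mathcal End_0\mathcal E)\to H^1(X,\sigma_*\mathcal End_0E)\hookrightarrow H^1(S,\mathcal End_0E).$$
By (4.1)(b), the dimension of its kernel is at most that number. The claim now follows from (4.1)(d).

**Step 3.** *Conclusion.*

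By (4.1)(a) only finitely many determinants occur, so §1 and §2 apply uniformly. By (4.1)(c) and (1.2), the very general $E=\Phi(\mathcal E)$ has $s_E<-e_0$ on $[0,1]$. This gives both stability assertions.

By (2.2)(a), applied to a large multiple of $D$, we have $H^0(\mathcal End_0E(kD))=0$ for any $k$ fixed in advance. The vanishing of $H^2$ follows from (4.1)(b) and Serre duality. ∎

The stack of bundles with determinant $\mathcal L$ on $m\mathcal D$ is smooth. Let $\mathcal B_m$ be the connected component containing $\mathcal V|_{m\mathcal D}$. It is irreducible.

**Lemma (4.3).** *The restriction to $m\mathcal D$ of every $\mathcal E\in\mathcal M_n$ lies in $\mathcal B_m$.*

*Proof.* Liftings of a bundle across a square-zero thickening of a curve exist and form a connected family. So we may replace $m\mathcal D$ by $\mathcal D_{\rm red}$.

Near $\mathcal D$ there is a $C^\infty$ isomorphism $u:\mathcal V\to\mathcal E$ compatible with determinants. At each singular point $x$ of $\mathcal D_{\rm red}$, extend $u(x)$ to an equivariant holomorphic isomorphism. Patch this with $u$ by a cut-off function of small support, and divide by an $r$-th root of the determinant. We may thus assume that $u$ is holomorphic near these points.

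The operators $(1-t)\bar\partial_{\mathcal V}+t\,u^*\bar\partial_{\mathcal E}$, for $t\in\mathbb C$, induce the given operator on $\mathcal L$. They are independent of $t$ near the singular points. On the smooth part of the curve they are integrable for dimension reasons. So they define a connected holomorphic family of bundles on $\mathcal D_{\rm red}$, and GAGA finishes the proof. ∎

**Lemma (4.4).** *There are an integer $m$, a non-zero effective divisor $D'\le mD$, and an open neighbourhood $\mathcal B'\subset\mathcal B_m$ of $\mathcal V|_{m\mathcal D}$ with the following property. Let $\mathcal U$ be a bundle with determinant $\mathcal L$ and restriction in $\mathcal B'$. Put $V=\Phi(\mathcal U)$ and $L=\det V$. Then there is a morphism $\Psi$, from the stack of bundles on $\mathcal S$ framed by $V|_{D'}$ to the stack of bundles on $\mathcal X$ with determinant $\mathcal L$, such that:*

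*(a) $\Phi\Psi(E)\cong E$, and $\Psi(E)|_{\mathcal D}\cong\mathcal U|_{\mathcal D}$;*

*(b) if $\mathcal E|_{m\mathcal D}\cong\mathcal U|_{m\mathcal D}$, then $\Phi(\mathcal E)$ carries a framing for which $\Psi\Phi(\mathcal E)\cong\mathcal E$.*

*All isomorphisms here are compatible with determinants.*

*Proof.* Choose an effective exceptional divisor $A$ such that $-A$ is $\sigma$-ample, and choose $m_0\geq1$ with $A\le m_0D$. The bundle $V|_A$ depends only on $\mathcal U|_{m_0\mathcal D}$. Let the latter vary in a quasi-compact neighbourhood of $\mathcal V|_{m_0\mathcal D}$. By Serre vanishing there is a $j\ge1$ with
$$H^1(A,\mathcal End\,V(-iA))=0\quad\text{for all } i\ge j$$
throughout that neighbourhood. Put $D'=(b+1)D+jA$ and $m=b+1+jm_0$. Let $\mathcal B'$ be the preimage of the neighbourhood.

Let $E$ be a family of framed bundles over an affine scheme $T$. The theorem on formal functions gives $R^1\sigma_*\mathcal Hom(V,E)(-D')=0$. So, locally on $X\times T$ near $D_X\times T$, the framing lifts to isomorphisms $u:V\to E$.

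Two such lifts differ by an element of $1+f^{b+1}\sigma_*\mathcal End\,V$. By (4.1)(b), this is an automorphism of $\mathcal U$ congruent to $1$ modulo $f$. Use these automorphisms to glue copies of $\mathcal U$ near $\mathcal D$, and use the $u$ to glue the result to $E|_U$. This defines $\Psi(E)$.

Each $\det u$ is a function on an open subset of $X\times T$ congruent to $1$ modulo $f$. So the isomorphism of the determinant with $\mathcal L$ extends across $\mathcal D$. Part (a) is clear from the construction.

In (b), the given isomorphism lifts over affine open subsets of $X$ to maps $\tilde u:\mathcal U\to\mathcal E$, invertible near $\mathcal D$. The maps $\Phi(\tilde u)$ give the framing and the identification $\det\Phi(\mathcal E)\cong L$. They can be used as the lifts $u$, and the gluing then returns $\mathcal E$. ∎

## §5 The irreducibility of the orbifold moduli space

**Theorem (5.1).** *Let $\mathcal X$ be a projective orbifold surface, or more generally a gerbe satisfying $(*)$. Let $\mathcal V$ be a vector bundle of rank $r\ge2$ on $\mathcal X$. For all large $n$, the stack $\mathcal M_n$ is non-empty, irreducible, normal, and a local complete intersection of the expected dimension. Its general point is $\mu$-stable.*

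*The moduli space of all $\mu$-stable holomorphic structures on $\mathcal V_n$ is also irreducible.*

*Proof.* Take $m$, $D'$ and $\mathcal B'$ from (4.4).

**Step 1.** *Non-emptiness.*

Take $\mathcal U=\mathcal V$. By (3.4), (3.1) and (1.2), for large $n$ there is a framed bundle $E$ with $\Delta(E)=\Delta(\Phi\mathcal V)+2rn$ and $s_E(0)<-e_0$. The bundle $\Psi(E)$ is $\mu$-stable by (4.4)(a) and (4.1)(c). By $(**)$ it is differentiably some $\mathcal V_k$, and $k=n$ by (4.1)(d).

**Step 2.** *The local structure.*

Let $\mathcal M_n^\circ$ be the open substack where the conclusions of (4.2) hold for our $m$. It is smooth of the expected dimension.

By the analogue of (F4) on $\mathcal X$, every component of $\mathcal M_n$ has at least the expected dimension. So by (4.2) there is an $n_1$ such that, for $n\ge n_1$, the complement of $\mathcal M_n^\circ$ has codimension at least 2. Hence $\mathcal M_n$ is a local complete intersection, and it is normal by Serre's criterion. We enlarge $n_1$ so that step 1 applies as well.

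**Step 3.** *Irreducibility.*

Restriction maps $\mathcal M_n^\circ$ to $\mathcal B_m$, by (4.3). This map is smooth, because $H^2(\mathcal End_0\mathcal E(-m\mathcal D))=0$. So the image of each component of each $\mathcal M_n^\circ$, for $n\ge n_1$, is open and dense in $\mathcal B_m$.

There are countably many of these open sets. Choose a point of $\mathcal B'$ lying in all of them. It is the restriction of a bundle $\mathcal U$, which we now fix. By (3.4), the stack $\mathcal N$ of $\mu$-semistable bundles framed by $\Phi(\mathcal U)|_{D'}$, of discriminant $\Delta(\Phi\mathcal V)+2rn$, is irreducible for large $n$.

Every component of $\mathcal M_n^\circ$ contains a bundle $\mathcal E$ with $\mathcal E|_{m\mathcal D}\cong\mathcal U|_{m\mathcal D}$. By (4.1)(d) and (4.4)(b), $\mathcal E$ lies in $\Psi(\mathcal N)$. So the irreducible open substack $\Psi^{-1}(\mathcal M_n^\circ)\subset\mathcal N$ maps to a set meeting every component of $\mathcal M_n^\circ$. As $\mathcal M_n^\circ$ is smooth, it has only one component.

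Finally, a holomorphic structure on $\mathcal V_n$ induces an operator $\bar\partial_{\mathcal L}+\alpha$ on $\mathcal L$, with $\bar\partial\alpha=0$. Twisting by the line bundle with operator $\bar\partial-\alpha/r$ gives a point of $\mathcal M_n$. So the moduli space in the last assertion is the image of an open substack of $\operatorname{Pic}^0(\mathcal X)\times\mathcal M_n$. ∎

**Theorem (5.2).** *Let $\mathcal X$ be a $\mu_N$-gerbe over a projective orbifold surface with finitely many stacky points. Fix $r\ge2$, a line bundle $\mathcal L$ of weight $r$, and an $r$-dimensional representation $\rho_x$ of weight one of the stabilizer of each stacky point $x$.*

*Consider the stack of $\mu$-semistable torsion free twisted sheaves $\mathcal E$ of rank $r$ with determinant $\mathcal L$, with derived fibres of class $[\rho_x]$, and with $-\chi(\mathcal E,\mathcal E)=\delta$. For large $\delta$ this stack is empty or irreducible, and its general point is a $\mu$-stable vector bundle.*

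*Proof.* By $(**)$, the vector bundles in this stack form a single $\mathcal M_n$, if there are any. By (5.1), it suffices to show that the general member $\mathcal E$ of each component $Z$ is locally free.

By (2), $h^2(\mathcal End_0\mathcal E^{**})$ is at most a constant $h$. This also bounds $\operatorname{ext}^2(\mathcal E,\mathcal E)_0$ and $h^2(\mathcal End_0\mathcal E)$.

**Step 1.** *The length of $\mathcal E^{**}/\mathcal E$ at a stacky point $x$ is bounded.*

Let $\Gamma$ be the stabilizer, acting linearly on $R=\mathbb C[[y_1,y_2]]$. The group $\Gamma/\mu_N$ acts freely outside the origin. Take a minimal equivariant presentation
$$0\to A\otimes R\xrightarrow{\ a\ }B\otimes R\to\hat{\mathcal E}_x\to0,\qquad B\cong A\oplus\rho_x.$$
The local deformation space is smooth, and the perturbations of $a$ form a versal family.

The differential of the map from global to local deformations has corank at most $h$. The global deformation space is defined by at most $h$ equations. So a closed condition on the stalk which has codimension greater than $2h$ in the space of jets of equivariant matrices cannot hold on all of $Z$.

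The condition $a(0)=0$ has codimension $\dim\operatorname{Hom}_\Gamma(A,B)\ge\dim A/|\Gamma|$. It holds on $Z$ near $\mathcal E$, because $\mathcal E$ is general. So $\dim A$ is bounded.

Now fix $A$ and $B$. Let $\Omega_k$ be the closed set of $k$-jets for which the ideal of maximal minors has colength greater than $k$. Its codimension tends to infinity, by Tougeron's argument. Namely, equivariant polynomial terms of order greater than $k$ generate $\operatorname{Hom}(A,B)$ at every point outside the origin, and the non-injective matrices have codimension $r+1>2$. So every jet has an extension of finite colength. Thus, for large $k'$, the set $\Omega_{k'}$ does not contain the full preimage of any component of $\Omega_k$.

It follows that the ideal of minors of $\mathcal E$ has bounded colength. Hence $\mathcal Ext^1(\mathcal E,\mathcal O)_x$ has bounded length, and this is the length of $(\mathcal E^{**}/\mathcal E)_x$.

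**Step 2.** *Smoothing.*

Let $l$ be the length of $\mathcal E^{**}/\mathcal E$ at the remaining points. By step 1 and (F2), the double duals form a family of dimension at least $\delta-(r+1)l-\mathrm{const}$. Their expected dimension is $\delta-2rl$ up to a bounded error. By (2), $l$ is bounded, and the dimension of this family falls short of the expected one by a bounded amount.

Only finitely many isotropy representations of dimension $r$ are possible. So by $(**)$ the double duals belong to one of finitely many series $\mathcal M_n$. Proposition (4.2) gives $H^2(\mathcal End_0\mathcal E^{**})=0$ for large $\delta$.

The map from global deformations to the product of the local deformation spaces is therefore smooth. At a stacky point, $a$ deforms to a split injection, since $A\subset B$. At any other point a general deformation is locally free, since $r+1>2$. As $\mathcal E$ is general in $Z$, it is locally free. ∎

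For totally regular sheaves in the sense of [L2], the classes $[\rho_x]$ are determined by the rank, and $\delta$ is an increasing affine function of the discriminant. So theorem (5.2) gives the asymptotic irreducibility left open there, over $\mathbb C$.

**Remark (5.3).** Three cases are not covered: positive characteristic, gerbes whose Brauer class ramifies on the resolution, and non-locally-free sheaves when the stabilizers occur along curves.

## References

[BDP] V. Balaji, A. Dey, R. Parthasarathi, *Parabolic bundles on algebraic surfaces I: the Donaldson–Uhlenbeck compactification*, Proc. Indian Acad. Sci. Math. Sci. 118 (2008).

[GL] D. Gieseker, J. Li, *Moduli of high rank vector bundles over surfaces*, J. Amer. Math. Soc. 9 (1996).

[HL] D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge University Press, 2010.

[L1] M. Lieblich, *Moduli of twisted sheaves*, Duke Math. J. 138 (2007).

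[L2] M. Lieblich, *Moduli of twisted orbifold sheaves*, Adv. Math. 226 (2011); arXiv:0803.3332.

[N] P. G. J. Nijsse, *The irreducibility of the moduli space of stable vector bundles of rank 2 on a quintic in $\mathbb P^3$*, arXiv:alg-geom/9503012.

[O] K. G. O'Grady, *Moduli of vector bundles on projective surfaces: some basic results*, Invent. Math. 123 (1996).

[T] B. Toën, *Théorèmes de Riemann–Roch pour les champs de Deligne–Mumford*, K-Theory 18 (1999).

[W] C. Walter, *Irreducibility of moduli spaces of vector bundles on birationally ruled surfaces*, arXiv:alg-geom/9311005.

[Y] K. Yoshioka, *Moduli spaces of twisted sheaves on a projective variety*, Adv. Stud. Pure Math. 45 (2006).
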